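\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jo}{\langle\omega\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Ce}{\mathcal C}
\newcommand{\La}{\mathcal L}
\newcommand{\Ra}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\cf}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\title{Uniform-in-time convergence of the truncated BBGKY hierarchy\\ to the Landau equation for large data}
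\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation with memory obtained by truncating the BBGKY hierarchy at pair correlations in the three-dimensional weak-coupling limit. For regular, rapidly decaying initial data of arbitrary size and small $\eps$, we prove that it has a unique global solution, which stays within $O(\eps)$ of the solution of the Landau equation for all times. The rate is optimal for every initial datum, since the solution relaxes to a Maxwellian whose temperature is shifted by an explicit amount of order $\eps$. The result covers all smooth, compactly supported radial potentials. It also covers the Bessel potential, for which convergence was known for short times and close to equilibrium.
\end{abstract}

\tableofcontents

\section{Introduction}

In the weak-coupling limit, particles of density $\eps^{-3}$ in $\R^3$ interact through a potential $\eps^{1/2}\phi(x/\eps)$, and their velocity distribution is expected to obey the Landau equation as $\eps\to0$. Truncating the BBGKY hierarchy at the leading order of the pair correlations gives a closed equation with memory, see \cite{BPS,VW}. In this paper we prove that the truncated dynamics converges to the Landau equation globally in time, with the optimal rate, and without a smallness assumption on the data.

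To write down the equation, set
\[
\Phi=\phi*\phi,\qquad G(y)=-\nabla^2\Phi(y)=\int\nabla\phi(x)\otimes\nabla\phi(x-y)\ud x,\qquad G_\tau(w)=G(\tau w),
\]
and $J_\tau(f,g)=(G_\tau*f)\nabla g-(G_\tau*\nabla f)g$. The truncated hierarchy reads
\begin{equation}\label{main}
\partial_tu_\eps=\Q(u_\eps,u_\eps),\quad u_\eps(0)=u_0,\qquad
\Q(f,g)(t)=\nabla\cdot\int_0^{t/\eps}J_\tau(f,g)(t-\eps\tau)\ud\tau .
\end{equation}
Its formal limit is the Landau equation
\begin{equation}\label{landau}
\partial_tu=Q(u,u),\quad u(0)=u_0,\qquad Q(f,g)=\nabla\cdot\int_0^\infty J_\tau(f,g)\ud\tau .
\end{equation}
Indeed, $\int_0^\infty G(\tau w)\ud\tau=\Lambda|w|^{-1}P_w^\perp$. Here $P^\perp_w$ is the projection onto $w^\perp$, $\Lambda=\pi^2\int_0^\infty r^3|\hat\phi(r)|^2\ud r$, and $\hat\phi$ is the unitary Fourier transform.

Bobylev, Pulvirenti and Saffirio \cite{BPS} proved a consistency result for the weak-coupling limit. Vel\'azquez and Winter \cite{VW} obtained convergence on a short macroscopic time interval after removing small relative velocities. Winter \cite{W} dispensed with this cutoff, and to our knowledge his is the strongest result on \eqref{main}. It gives convergence in distributions, along a subsequence and for short times, for data close to a Maxwellian and for one explicit potential. The question of global estimates is raised in \cite{VW}. For related linear or tagged-particle models we refer to \cite{BL,DL,DSR}.

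We consider two classes of potentials:
\begin{itemize}
\item[(S)] $\phi$ is a real, radial Schwartz function, and the support of $\hat\phi$ is unbounded;
\item[(B)] $\hat\phi(k)=(1+|k|^2)^{-3/2}$, the potential of \cite{VW,W}.
\end{itemize}
Class (S) contains every nonzero radial Schwartz function with exponential decay, since $\hat\phi$ is then analytic. In particular it contains the nonzero radial functions in $C_c^\infty$.

Let $M_\Theta=(2\pi\Theta)^{-3/2}e^{-|v|^2/2\Theta}$ and $M=M_1$. After a Galilean shift and a rescaling of $t$, $v$, $\eps$ and the density, we may assume
\begin{equation}\label{norm}
\int(1,v,|v|^2)\,u_0\ud v=(1,0,3).
\end{equation}
We write $\|f\|_{H^j_l}=\|\jv^lf\|_{H^j}$ and $L^2_l=H^0_l$. The space $\Sigma^k=H^k\cap L^2_k$ carries the norm $|\cdot|_k$ of Subsection~\ref{sec:func}.

\begin{theorem}\label{thm1}
Let $\phi$ satisfy (S) or (B), and let $n\ge8$. Let $u_0\geq0$ satisfy \eqref{norm} and $u_0\in H^{n+4}_l$ for all $l$, and let $u$ be the global solution of \eqref{landau}. There exist $\eps_0,C>0$ such that for $0<\eps\le\eps_0$ equation \eqref{main} has a unique solution
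$u_\eps\in C([0,\infty);\Sigma^{n-2})\cap C^1([0,\infty);\Sigma^{n-4})$, and
\begin{equation}\label{rate}
\sup_{t\ge0}|u_\eps(t)-u(t)|_{n-2}\le C\eps .
\end{equation}
Furthermore, $u_\eps(t)\to M_{\Theta_\eps}$ in $\Sigma^{n-4}$ as $t\to\infty$, where $\Theta_\eps>1$ is given by
\begin{equation}\label{temp}
3\Theta_\eps(\Theta_\eps-1)=\eps\|\phi\|_{L^2}^2 .
\end{equation}
In particular $\sup_{t\geq 0}\|u_\eps(t)-u(t)\|_{L^1}\ge\eps/C$.
\end{theorem}

The choice $n=8$ includes all initial data of \cite{W}. On its short time interval, \cite{W} controls more derivatives of $u_\eps$ and uses exponential weights, which we do not attempt. We do not know whether the support condition in (S) can be dropped; it enters only in Lemma~\ref{lem:coer}. The truncation itself is not justified here, so the derivation from Newton's equations is not addressed.

We now describe the main difficulty. As in \cite{VW,W}, we use the Laplace transform in time and the positivity of the real part of the transformed kernel. Let $\omega/\eps$ be the time frequency. For $|\omega|\lesssim\jv$ the linearized equation is dissipative. For $|\omega|\gg\jv$ it is close to the wave equation $\eps\partial_t^2h=c_0\Delta h$. For smooth potentials these waves are almost undamped, and the first-order terms can amplify them at a rate of order $\eps^{-1/2}$. The key step is to show that they travel to the region $|v|\sim|\omega|$ and are absorbed there. For this we use a vector field of Morawetz type \cite{Mo} as a commutator, in a similar spirit to \cite{HK}.

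To allow for large data, we freeze the Landau solution in time windows of length $\sqrt\eps$. This is the anti-Wick construction behind the sharp G{\aa}rding inequality \cite{Le}. It preserves both positivity and causality, at the price of an error $O(\sqrt\eps)$. The resulting linear operator has an inverse of norm $o(\eps^{-1/2})$ on the whole half-line, which is just enough for a contraction argument.

\section{Structure of the proof}

In this section we reduce Theorem~\ref{thm1} to a series of lemmas. Those behind the a priori estimate are proved in Section~\ref{sec:apriori}, the others in the Appendix.

\subsection{Functional setting and notation}\label{sec:func}

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\phi$, $u_0$, $n$ and the indices of the norms, unless stated otherwise. For a word $D$ of length $|D|$ in the operators $v_i,\partial_{v_i}$, we set $|g|_k^2=\sum_{|D|\le k}\|Dg\|_{L^2}^2$. A function is \emph{causal} if it vanishes for $t<0$, and \emph{neutral} if its mass and momentum vanish.

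Let $\sigma=0$ in case (S), $\sigma=1$ in case (B), and $p=(3-\sigma)/2$. For $0\le A\le1/\eps$ and $\theta\in\R$ we write
\[
z=A+i\theta,\quad\zeta=\eps z,\quad\omega=\eps\theta,\quad\rho=(1+\omega^2+|v|^2)^{1/2},\quad d=\jv^{-\sigma/2}\rho^{-p}.
\]
We will often use
\[
\max\{\rho^{-3/2},\jo^{-p}\jv^{-3/2}\}\le d\le\min\{\jo^{-p},\jv^{-1/2}\rho^{-1}\}.
\]
We identify $h(t,v)$ with $\tilde h(\theta,v)=\int e^{-zt}h\ud t$. The norm and scalar product of $L^2(\mathrm d\theta\,\mathrm dv/2\pi)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a weight $m(\theta,v)$, let $\|h\|_{m,k}^2=\sum_{|D|\le k}\|mD\tilde h\|^2$.

\begin{definition}
The spaces $X$ and $Y$ and the norm $\Aa$ are defined by
\begin{align*}
N(h)&=\|h\|_{d,n}+\|\nabla h\|_{d,n},\qquad\qquad \|h\|_X=N(h)+\|h\|_{\langle z\rangle\jo^p,\,n-4},\\
\|S\|_Y&=\inf\{\|S_0\|_{1/d,n}+\|J\|_{1/d,n}:S=S_0+\nabla\cdot J\},\qquad \|h\|_\Aa=\int\jo^p|\tilde h(\theta)|_{n-4}\ud\theta .
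\end{align*}
For $A>0$, we call $h$ \emph{admissible} if it is causal and neutral, and $e^{-At}\partial_t^jh\in L^2(\R;\Sigma^k)$ for all $j,k$.
\end{definition}

The Cauchy--Schwarz inequality gives $\|h\|_\Aa\lesssim\|h\|_X$.

Next we record the conservation laws. Let $e(f)=\int(|v|^2-3)f\ud v$ and $\varphi=\frac16(|v|^2-3)M$, so that $\varphi$ is neutral and $e(\varphi)=1$. Define
\begin{gather*}
I_\tau(f,g)=\iint\nabla\Phi(\tau(v-v'))\cdot(\nabla_v-\nabla_{v'})\big(f(v)g(v')\big)\ud v\ud v',\\
\E(f,g)(t)=\int_0^{t/\eps}I_\tau(f,g)(t-\eps\tau)\ud\tau,\qquad\Ha(f)=e(f)-\eps\E(f,f).
\end{gather*}
Young's inequality gives $|I_\tau(f,g)|\lesssim\langle\tau\rangle^{-3}|f|_4|g|_4$. Exchanging $v$ and $v'$ shows that $\Q(f,g)+\Q(g,f)$ is neutral. Since $G(\tau w)w=-\partial_\tau\nabla\Phi(\tau w)$, it also shows $e(\nabla\cdot J_\tau(f,f))=\partial_\tau I_\tau(f,f)$. As $I_0=0$, we obtain
\begin{equation}\label{energy}
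\partial_t\Ha(f)=e\big(\partial_tf-\Q(f,f)\big).
\end{equation}
For Maxwellians, $\int_0^\infty I_\tau(M_\Theta,M_\Theta)\ud\tau=\Phi(0)/\Theta$, and $\Phi(0)=\|\phi\|^2_{L^2}$. Hence \eqref{temp} says that $M_\eps:=M_{\Theta_\eps}$ satisfies
\begin{equation}\label{temp2}
e(M_\eps)=\eps\int_0^\infty I_\tau(M_\eps,M_\eps)\ud\tau .
\end{equation}

\subsection{Proof of the main result}

We start with the properties of the limit, which rest on \cite{GS,GGL,CDH}.

\begin{lemma}[The Landau solution]\label{lem:landau}
For all $l,q$ we have $\langle t\rangle^q(u-M)\in L^\infty(\R_+;H^{n+4}_l)\cap L^2(\R_+;H^{n+5}_l)$. For $t\ge t_0>0$ this function is bounded in every $H^j_l$.
\end{lemma}

Fix a real, even Schwartz function $\psi$ with $\int\psi^2=1$ whose Fourier transform is supported in $[-1,1]$. Set
\[
\psi_s(t)=\eps^{-1/4}\psi\big((t-s)/\sqrt\eps\big),\qquad F(s)=u(|s|+\eps),\qquad\bar F=F*\psi_0^2 .
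\]
For causal $h$ we define
\[
\La h=\int_\R\psi_s\big[\Q(F(s),\psi_sh)+\Q(\psi_sh,F(s))\big]\ud s,\qquad Lh=\partial_th-\La h+\varphi\,\Ra e(h).
\]
Here $F(s)$ is regarded as independent of $t$, and $\Ra g(t)=\frac12\int_0^\infty\tau^2e^{-\tau}g(t-\eps\tau)\ud\tau$ is the multiplier $(1+\zeta)^{-3}$. The last term in $L$ damps the energy mode. The operator $L$ preserves causality and neutrality.

\begin{theorem}[A priori estimate]\label{thm:apriori}
For every $\delta\in(0,1)$ there is $\eps_0>0$ such that for $\eps\le\eps_0$, $0<A\le1/\eps$ and all admissible $h$:
\begin{equation}\label{apriori}
\|h\|_X\le\delta\eps^{-1/2}\|Lh\|_Y,\qquad\sup_te^{-At}|h(t)|_{n-2}\lesssim\|Lh\|_Y .
\end{equation}
\end{theorem}

In the rest of this subsection, $A=0$.

\begin{lemma}[Existence for the linear equation]\label{lem:exist}
For $\eps\leq\eps_0$ there is a linear map $L^{-1}$ that assigns to each causal, neutral $S\in Y$ a causal, neutral solution $h\in X\cap C(\R;\Sigma^{n-2})$ of $Lh=S$ satisfying \eqref{apriori}.
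\end{lemma}

\begin{lemma}[Bilinear estimates]\label{lem:bil}
Let $f,h,\mu$ be neutral, $h$ causal and $\mu$ independent of $t$. Then
\begin{align}
\|\Q(f,h)\|_Y+\|\Q(h,f)\|_Y&\lesssim\|f\|_\Aa N(h)+N(f)\|h\|_\Aa,\label{bil1}\\
\|\Q(\mu,h)\|_Y+\|\Q(h,\mu)\|_Y&\lesssim|\mu|_{n+1}N(h),\label{bil2}\\
\|\Q(\bar F,h)+\Q(h,\bar F)-\La h\|_Y&\lesssim\sqrt\eps\,N(h).\label{bil3}
\end{align}
\end{lemma}

\begin{lemma}[Approximate solution]\label{lem:approx}
There is $U\in C([0,\infty);\Sigma^{n+1})$ with $U(0)=u_0$, $\sup_t|U-u|_{n-2}\lesssim\eps$ and $|U(t)-M_\eps|_{n-2}\to0$ as $t\to\infty$, which has the following properties. For $t\ge0$ we have $U=\bar F+(M_\eps-M)+W$, where $W$ is a neutral function on $\R\times\R^3$. With $R=\cf_{t>0}(\Q(U,U)-\partial_tU)$,
\[
N(W)+\|W\|_\Aa\lesssim\sqrt\eps,\qquad\|R\|_Y+\|\Ha(U)\|_{L^2(\R_+)}\lesssim\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
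We first solve the modified equation
\begin{equation}\label{modified}
\partial_tf=\Q(f,f)-\varphi\,\Ra\Ha(f),\qquad f(0)=u_0,
\end{equation}
where $\Ha(f)$ is extended by zero to $t<0$. For $f=U+h$ it reads $Lh=\mathcal S(h)$, with
\begin{align*}
\mathcal S(h)={}&R-\varphi\Ra\Ha(U)+\big[\Q(U,h)+\Q(h,U)-\La h\big]+\Q(h,h)\\
&+\eps\varphi\Ra\big[\E(U,h)+\E(h,U)+\E(h,h)\big].
\end{align*}
Let $\mathcal B$ be the set of causal, neutral $h$ with $\|h\|_X\le\sqrt\eps$. For $h\in\mathcal B$, the function $\mathcal S(h)$ is causal and neutral. We have $\|\varphi\Ra g\|_Y\lesssim\|g\|_{L^2(\R)}$. Together with the bound on $I_\tau$ and Lemmas~\ref{lem:bil} and~\ref{lem:approx}, this gives
\[
\|\mathcal S(0)\|_Y\le C_0\eps,\qquad\|\mathcal S(h)-\mathcal S(h')\|_Y\le C_0\sqrt\eps\,\|h-h'\|_X\quad\text{on }\mathcal B .
\]
Take $\delta=1/(4C_0)$ in \eqref{apriori}. Then $L^{-1}\mathcal S$ is a contraction of $\mathcal B$. Its fixed point satisfies $\|\mathcal S(h)\|_Y\le2C_0\eps$, hence $\sup_t|h|_{n-2}\lesssim\eps$.

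By \eqref{energy} and \eqref{modified}, $\partial_t\Ha(f)=-\Ra\Ha(f)$ and $\Ha(f)(0)=0$. This Volterra equation forces $\Ha(f)=0$. Thus $u_\eps=U+h$ solves \eqref{main} and satisfies \eqref{rate}.

For $|\alpha|\le n-2$ we have $\|G_\tau*\partial^\alpha g\|_{L^\infty}\lesssim(1+\tau^{-1/2})|g|_{n-2}$, as one sees by placing one derivative on $G_\tau$ if $\alpha\neq0$. Hence $\partial_tu_\eps$ is continuous in $\Sigma^{n-4}$. Since $h\in H^1(\R;\Sigma^{n-4})$, we have $u_\eps(t)\to M_\eps$. The lower bound follows from $u(t)\to M$ and $\|M_\eps-M\|_{L^1}\gtrsim\eps$. Uniqueness is proved in Subsection~\ref{sec:unique}.
\end{proof}

\subsection{Proof of the a priori estimate}

Let $0<A\le1/\eps$ and let $h$ be admissible. We abbreviate
\begin{gather*}
N=N(h),\qquad Y=\|Lh\|_Y,\qquad Z=\|zh\|_{\rho d,n-1},\\
N_0=\|d\jv^nh\|,\qquad N_j=\|d\jv^{n+1-j}\nabla^jh\|\quad(1\le j\le n+1),
\end{gather*}
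so that $N\simeq\sum_jN_j$. Let $\D_\delta=\{\jv\ge\delta|\omega|\}$ and $\W=\{\jv\le|\omega|\}$.

\begin{lemma}[Time regularity]\label{lem:time}
We have $Z+\|h\|_X\lesssim N+Y$ and
\begin{equation}\label{high}
\|h\|_{\cf_\W\rho^2d,\,n-1}\lesssim\eps Z .
\end{equation}
\end{lemma}

\begin{lemma}[Dissipative region]\label{lem:diss}
For all $\kappa,\delta>0$ and $\eps\le\eps_0(\kappa,\delta)$,
\[
\sum_{j\le n}N_j+\|\cf_{\D_\delta}d\nabla^{n+1}h\|\le\kappa N+C_{\kappa,\delta}(Y+\|h\|).
\]
In case (B) this also holds for $\delta=0$.
\end{lemma}

\begin{lemma}[Wave region]\label{lem:wave}
Assume (S). There is $C$ such that for small $\delta>0$ and $\eps\le\eps_0(\delta)$,
\[
\|\cf_{\D_\delta^c}d\nabla^{n+1}h\|\le C\delta\,(N+\eps^{-1/2}Y)+C_\delta(Y+\|h\|).
\]
\end{lemma}

\begin{lemma}[Comparison with the Landau equation]\label{lem:comp}
We have
\[
\|h\|+\sup_te^{-At}|h(t)|_{n-2}\lesssim Y+\sqrt\eps N.
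\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Add Lemma~\ref{lem:diss} with $\kappa=\delta$ to Lemma~\ref{lem:wave}. In case (B), use Lemma~\ref{lem:diss} alone, with $\D_0$. Inserting Lemma~\ref{lem:comp} gives
\[
N\le(C\delta+C_\delta\sqrt\eps)N+(C\delta\eps^{-1/2}+C_\delta)Y .
\]
We choose first $\delta$ and then $\eps$ small, and obtain $N\le C'\delta\eps^{-1/2}Y$ with $C'$ independent of $\delta$. After renaming $\delta$, Lemmas~\ref{lem:time} and~\ref{lem:comp} yield \eqref{apriori}.
\end{proof}

\section{A priori estimate for the linearized non-Markovian system}\label{sec:apriori}

\subsection{Toolbox}

For $0\le\re\zeta\le1$ and $\omega=\operatorname{Im}\zeta$, define
\[
\sG(\zeta,w)=\int_0^\infty e^{-\zeta\tau}G(\tau w)\ud\tau,\qquad\sK[f](\zeta,\cdot)=\sG(\zeta,\cdot)*f .
\]
These are complex symmetric matrices. We have $G(0)=c_0I$ with $c_0>0$. For $|\alpha|=0$, $|\alpha|=1$ and $|\alpha|\ge2$, let $m_\alpha=\rho^{-1}$, $\jv d^2$ and $d^2$ respectively. Note that $m_\alpha\le\rho^{-2}$ for $\alpha\ne0$.

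\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(i)] For $j\le2$ we have $|\partial_\zeta^j\partial^\alpha\sK[M]|\lesssim\rho^{-j}m_\alpha$. In case (S), $|\sK[M]-c_0\zeta^{-1}I|\lesssim\jv^2\rho^{-3}$ on $\W$.
\item[(ii)] For neutral $f$, $j\le1$ and $0<r\le1$,
\[
|\partial_\zeta^j\partial^\alpha\sK[f]|\le C_r\,d^2\|f\|_{L^2_4}+C\jo^{-2p}\big(|w|^{-1-j}\cf_{|w|\le r}\big)*|\partial^\alpha f| .
\]
In case (S) the last term can be omitted for $|\omega|\ge1$. If $f$ is not neutral, the bound holds with $\rho^{-1}$ in place of $d^2$.
\item[(iii)] For neutral $f$ and $\alpha\ne0$ we have $|\partial^\alpha\sK[f]|\lesssim\jv^{-1}d^2\|f\|_{H^{|\alpha|}_5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varrho=|\zeta|+|w|$. We claim that for $j\le 2$ and $\alpha\ne0$,
\begin{equation}\label{Gbound}
|\partial_\zeta^j\sG|\lesssim\varrho^{-1-j},\qquad|\partial_\zeta^j\partial^\alpha\sG|\lesssim|w|^{2-\sigma-|\alpha|}\varrho^{\sigma-3-j}.
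\end{equation}
In case (B) we have $\Phi=\frac{\pi^2}4(1+|y|)e^{-|y|}$, and the claim follows from
\[
\sG=\frac{\pi^2}4\Big(\frac I{\zeta+|w|}-\frac{w\otimes w}{|w|(\zeta+|w|)^2}\Big).
\]
In case (S), $\partial_\zeta^j\partial^\alpha\sG$ is homogeneous of degree $-1-j-|\alpha|$ in $(\zeta,w)$. It is clearly bounded for $|w|=1$. For $|\zeta|=1\geq|w|$ it is bounded by $j+|\alpha|+1$ integrations by parts in $\tau$. Since $\sG$ is even in $w$, its gradient vanishes at $w=0$, and \eqref{Gbound} follows. For the same reason, $|\sG-c_0\zeta^{-1}I|\lesssim|w|^2|\zeta|^{-3}$.

Fix $\zeta$ and split $\Gamma=\partial_\zeta^j\sG$ into $\Gamma'+\Gamma''$, where
\[
\Gamma'(w)=\chi(w/r)\big(\Gamma(w)-\cf_{|\omega|\ge1}\Gamma(0)\big)
\]
and $\chi\in C_c^\infty(B_1)$ equals one near zero. In case (S) with $|\omega|\ge1$, take $\Gamma'=0$ instead. Then $|\Gamma'|\lesssim\jo^{-2p-j}|w|^{-1-j}\cf_{|w|\le r}$. The smooth part $\Gamma''$ satisfies \eqref{Gbound} with $\langle w\rangle$, $\rho(\omega,w)$ in place of $|w|$, $\varrho$, and with constants depending on $r$. We place the derivatives on $f$ in $\Gamma'*f$, and on the kernel in $\Gamma''*f$.

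This proves (i), except when $j=2$ and $|\omega|\le1$. In that case we use $\partial_\zeta^2\sG=-\nabla_w^2\int_0^\infty e^{-\zeta\tau}\Phi(\tau w)\ud\tau$, where the integral is $O(|w|^{-1})$, and move two more derivatives onto $M$ in the singular part. The splitting also proves (ii) for functions that are not neutral.

For neutral $f$ and $H=\partial^\alpha\Gamma''$,
\[
H*f(v)=\int\big[H(v-v')-H(v)+v'\cdot\nabla H(v)\big]f(v')\ud v'.
\]
If $|v'|\le\jv/2$, the bracket is $O(|v'|^2d^2)$ by Taylor's formula. If $|v'|\ge\jv/2$ and $|\omega|\ge\jv$, the same bound follows from $|\nabla^2H|\lesssim|\omega|^{-3}$ in case (S), and from $|\nabla H|\lesssim|\omega|^{-2}$ in case (B). In the remaining region $d^2\simeq\jv^{-3}$, and the bracket is $O(\langle v'\rangle^2\jv^{-3}+\langle v-v'\rangle^{-1})$. The Cauchy--Schwarz inequality now gives (ii).

For $\alpha\neq0$, Taylor's formula gains a factor $\jv^{-1}$ in the first region. In the other two regions we use $1\le2\langle v'\rangle/\jv$. The singular part is $O(\jo^{-2p}\jv^{-5}\|\partial^\alpha f\|_{L^2_5})$. This proves (iii).
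\end{proof}

We can now write
\[
\La h=\nabla\cdot(\K\nabla h-\Pe h+\Ce h),\qquad\K=\int\psi_s\,\sK[F(s)](\eps\partial_t)\,\psi_s\ud s,\qquad\Pe=\nabla\cdot\K,
\]
where $\Ce h$ is the flux of the terms $\Q(\psi_sh,F(s))$.

\begin{lemma}[Coercivity]\label{lem:coer}
We have $\re\sK[u(t)](0,v)\gtrsim\jv^{-3}I$ for $t\geq0$. For every $\delta>0$,
\begin{equation}\label{coer}
\re\langle\K g,g\rangle\ge c_\delta\|\cf_{\D_\delta}dg\|^2+c\,\eps A\|\rho^{-1}g\|^2 .
\end{equation}
In case (B), $\delta=0$ is allowed.
\end{lemma}

\begin{proof}
For $a=\re\zeta\in(0,1]$ we have
\[
\re\sG=\int k\otimes k\,|\hat\phi(k)|^2\frac a{a^2+(\omega+k\cdot w)^2}\ud k .
\]
Restricting to bounded $k$ and $v'$ gives $\re\sK[u(t)]\gtrsim a\rho^{-2}I$.

Let $\gamma(y)=\pi\int_{|y|}^\infty(r^2-y^2)r|\hat\phi(r)|^2\ud r$. This function decreases in $|y|$. It is positive because $\hat\phi$ has unbounded support, and $\gamma\simeq\langle y\rangle^{-2}$ in case (B). The integral of $k\otimes k|\hat\phi|^2$ over the plane $k\cdot w=y|w|$ is at least $\gamma(y)P_w^\perp$. Keeping only the planes with $|\omega+k\cdot w|\le1$, we find
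\[
\re\sG\ge\frac\pi{2|w|}\gamma\Big(\frac{1+|\omega|}{|w|}\Big)P_w^\perp .
\]
By continuity this also holds for $a=0$.

Let $\xi$ be a real unit vector. By \eqref{norm} and the boundedness of $u$ in $L^3$ (see Subsection~\ref{sec:landau}), there is a fixed $r>0$ such that $u(t)$ has mass at least $\frac12$ on $\{v'\in B_3:\operatorname{dist}(v',v+\R\xi)\ge r\}$. On this set, $w=v-v'$ satisfies $|w|\simeq\jv$ and $|P_w^\perp\xi|\ge r/|w|$. Hence
\[
\re\sK[u(t)]\gtrsim\jv^{-3}\gamma(C\rho/\jv)I .
\]
We apply both bounds to $\psi_sg$ and integrate in $s$. By Plancherel's identity, this averages the weights over shifts of $\omega$ of size at most $\sqrt\eps$. Such shifts change $\rho$ by a bounded factor, and \eqref{coer} follows.
\end{proof}

For upper bounds, write $F(s)=\int e^{i\eta s}F^\sharp(\mathrm d\eta)$. By Lemma~\ref{lem:landau}, $F-M$ is bounded in $H^1(\R;H^{n+3}_l)$. Hence $F^\sharp$ is the sum of $M\delta_0$ and a neutral function bounded in $L^1(\mathrm d\eta;H^{n+3}_l)$. Let $\psi^*(\nu)=\int e^{-i\nu t}\psi_0\ud t$ and $\pi_\eta(\nu)=\psi^*(\nu)\psi^*(\nu+\eta)/2\pi$. Carrying out the integral in $s$ gives
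\begin{equation}\label{symbol}
\K g(\theta)=\iint\pi_\eta(\nu)\,\sK[F^\sharp(\mathrm d\eta)](\zeta+i\eps\nu)\,g(\theta-\eta)\ud\nu .
\end{equation}
The same formula holds for $\Ce$, with the roles of the two functions exchanged. Here $\|\pi_\eta\|_{L^1}\le1$, the function $\pi_0$ is even, and $|\eps\nu|,|\eps\eta|\le2\sqrt\eps$ on the support. Moreover, $F^\sharp(\mathrm d\eta)\int\pi_\eta\ud\nu$ is the spectral measure of $\bar F$.

For an operator $T$ we write $T=O(m)$ if $|Tg(\theta,v)|\le m\int|g(\theta-\eta,v)|\,\mu(\mathrm d\eta)$ for a measure $\mu$ of bounded mass supported in $|\eps\eta|\le2\sqrt\eps$. Such shifts change $\rho$ and $d$ by bounded factors, so in weighted $L^2$ estimates $T$ can be treated like multiplication by $m$.

Split $\K=\sK_0+\K_1$, where the multiplier $\sK_0(\zeta,v)$ is the contribution of $M\delta_0$. Lemma~\ref{lem:kernel} and the evenness of $\pi_0$ give, for $|\alpha|\le n+1$,
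\begin{equation}\label{Kbound}
\partial^\alpha\K=O(m_\alpha),\qquad\partial^\alpha\K_1=O(\jv^{-\min(1,|\alpha|)}d^2),\qquad|\partial^\alpha(\sK_0-\sK[M])|\lesssim\eps\rho^{-2}m_\alpha .
\end{equation}
In $\Ce h$, the function $\sK[h]$ is multiplied by rapidly decaying factors. Lemma~\ref{lem:kernel}(ii) with small $r$ and Young's inequality therefore give, for every $\kappa>0$,
\begin{equation}\label{Cbound}
\|\Ce h\|_{1/d,n}+\|\varphi\Ra e(h)\|_{1/d,n}\le\kappa N+C_\kappa\|h\|_{d,n-1}.
\end{equation}

Finally, we need two interpolation inequalities. For $m\in\{1,d,\rho^{-1}\}$ and $1\le j\le n$,
\begin{equation}\label{interp}
\|g\|_{m,k-1}\le\kappa\|g\|_{m,k}+C_\kappa\|mg\|,\qquad N_j\le\kappa N_{n+1}+C_\kappa N_1 .
\end{equation}
Both follow at fixed $\theta$ from the usual inequality for intermediate derivatives, applied on balls whose radius is a small multiple of $\jv^{-1}$. On such balls the weights are constant up to bounded factors.

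We choose a decomposition $Lh=S_0+\nabla\cdot J$ that attains $Y$ up to a factor two. With $L_0=\partial_t-\nabla\cdot\K\nabla$, the equation becomes
\begin{equation}\label{eqh}
L_0h=-\nabla\cdot(\Pe h)+S_0'+\nabla\cdot J',\qquad S_0'=S_0-\varphi\Ra e(h),\quad J'=J+\Ce h .
\end{equation}
By \eqref{Cbound} and \eqref{interp}, the quantity $Y'=\|S_0'\|_{1/d,n}+\|J'\|_{1/d,n}$ satisfies
\begin{equation}\label{Yprime}
Y'\lesssim Y+N,\qquad Y'\le2Y+\kappa N+C_\kappa\|h\| .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:time}}

We solve \eqref{eqh} for $zh$. Since $\partial^\alpha\K=O(\rho^{-1})$ and $\rho d\le1/d$, we get $Z\lesssim N+Y'\lesssim N+Y$. On $\W$ we have $\rho\lesssim\eps|z|$, which gives \eqref{high}.

Next, $\jo^p\rho^{-1}\le\rho^{1/2}$ and $\jo^p\le1/d$. Hence the equation also yields
\[
\|zh\|_{\jo^p,n-4}\lesssim\|h\|_{\rho^{1/2},n-2}+Y'\lesssim N+\eps Z+Y'.
\]
In the last step we used $\rho^{1/2}\lesssim\jv^2d$ outside $\W$, and \eqref{high} on $\W$. The frequencies $|z|\le1$ contribute $O(N)$ to $\|h\|_X$. \qed

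\subsection{Proof of Lemma~\ref{lem:diss}}

\textbf{Step 1: Weighted estimate.} We pair \eqref{eqh} with $\lambda h$, where $\lambda=\jv^{2n}$. By \eqref{high}, the parts of $N_0$ and $N_1$ coming from $\W$ are $O(\eps Z)$. Hence \eqref{coer} gives
\[
\re\langle\K\nabla h,\lambda\nabla h\rangle\ge cN_1^2-C\eps^2Z^2 .
\]
The sources contribute $O(NY')$. It remains to estimate
\[
\re\big[\langle\Pe h,\nabla(\lambda h)\rangle-\langle\K\nabla h,h\nabla\lambda\rangle\big].
\]
By \eqref{Kbound}, the part involving $\K_1$ is $O(N\|h\|_{d,n-1})$. For the remaining part, let $\sP_0=\nabla\cdot\sK_0$. Integrating by parts in the terms with real coefficients, we bound it by
\begin{equation}\label{qform}
\iint q|h|^2+\big(\lambda|\operatorname{Im}\sP_0|+|\nabla\lambda||\operatorname{Im}\sK_0|\big)|h||\nabla h|,
\end{equation}
where
\[
q=\re\big[\sP_0\cdot\nabla\lambda+\tfrac12\sK_0:\nabla^2\lambda-\tfrac12\lambda\nabla\cdot\sP_0\big].
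\]
On $\W$ the coefficients in \eqref{qform} are $O(\rho^{-1}\jv^{2n-1})$. By \eqref{high}, this region contributes $O(\eps ZN)$.

Outside $\W$ we replace $\sK_0$ by the real matrix $\bar a=\sK[M](0,\cdot)$. There Lemma~\ref{lem:kernel}(i) gives
\[
|\partial^\alpha(\sK_0-\bar a)|\lesssim(|\zeta|+\sqrt\eps)\jv^{-2-|\alpha|},\qquad|\alpha|\le2 .
\]
Since $\|d\jv^n\zeta h\|\lesssim\eps Z$, the error is $O(N(\eps Z+\sqrt\eps N))$. For large $v$,
\[
\bar a=\Lambda|v|^{-1}P_v^\perp+O(|v|^{-3}),\qquad\nabla\cdot\bar a=-2\Lambda|v|^{-3}v+O(|v|^{-4}),\qquad\nabla\cdot\nabla\cdot\bar a=-8\pi\Lambda M .
\]
The function $q$ built from $\bar a$ therefore satisfies
\begin{equation}\label{friction}
q=-(2n\Lambda+o(1))\jv^{2n-3}\qquad\text{as }|v|\to\infty .
\end{equation}
Altogether,
\[
N_0^2+N_1^2\lesssim\|h\|^2+\eps^2Z^2+N\big(Y'+\|h\|_{d,n-1}+\eps Z+\sqrt\eps N\big).
\]
By \eqref{interp}, \eqref{Yprime} and Lemma~\ref{lem:time}, we get $N_0+N_1\le\kappa N+C_\kappa(Y+\|h\|)$ for any $\kappa>0$, once $\eps$ is small. The second inequality in \eqref{interp} extends this bound to $N_2,\dots,N_n$.

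\textbf{Step 2: Highest derivatives.} We apply $\partial^\alpha$ with $|\alpha|=n$ to \eqref{eqh} and pair with $\partial^\alpha h$. By \eqref{Kbound}, the flux $[\partial^\alpha,\K]\nabla h-\partial^\alpha(\Pe h)$ consists of terms $O(\jv d^2)\nabla^nh$ and $O(d^2)\nabla^jh$ with $j<n$. Hence \eqref{coer} gives
\[
c_\delta\|\cf_{\D_\delta}d\nabla^{n+1}h\|^2\lesssim N\big(N_n+\|h\|_{d,n-1}+Y'\big).
\]
We conclude by Step 1, \eqref{interp} and \eqref{Yprime}, applied with a sufficiently small parameter in place of $\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:wave}}

Here $d=\rho^{-3/2}$, and we write $[g]_a=\||\omega|^ag\|$. The following estimate expresses the escape of waves. The factor $\delta$ appears because they only have to cross a ball of radius $2\delta|\omega|$.

\begin{lemma}\label{lem:mor}
Let $\delta$ be small. Let $f$ be supported in $\{\jv\le2\delta|\omega|\}$, with $\|f\|_{\rho^k,k}<\infty$ for all $k$. Then
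\[
[\nabla^2f]_{-3/2}\le C\delta\eps^{-1/2}[L_0f]_{3/2},
\]
with $C$ independent of $\delta$, $\eps$ and $A$.
\end{lemma}

\begin{proof}
All functions below are supported in $\{\jv\le3\delta|\omega|\}$, where $|\omega|\ge1/(3\delta)$. Put
\[
E=L_0f,\qquad V_0=\eps^{-1}[f]_{1/2},\qquad V=V_0+[\nabla^2f]_{-3/2}.
\]
An integration by parts gives $\eps^{-1/2}[\nabla f]_{-1/2}\lesssim V$. By Lemma~\ref{lem:kernel}(i) and \eqref{Kbound}, in this region
\[
\K-c_0\zeta^{-1}I=O(\delta^2|\omega|^{-1}),\qquad\nabla\K=O(\delta|\omega|^{-2}),\qquad\nabla^2\K=O(|\omega|^{-3}).
\]
Using also $[\Delta,v\cdot\nabla]=2\Delta$, we obtain
\begin{equation}\label{waveeq}
zf-c_0\zeta^{-1}\Delta f=E+r_1,\qquad[L_0,v\cdot\nabla]f=-2zf+2E+r_2,
\end{equation}
with $[r_i]_{-1/2}\lesssim\delta^2V$. For small $\delta$, the first identity implies
\begin{equation}\label{elliptic}
V\lesssim V_0+[E]_{-1/2}\lesssim V_0+\delta^2[E]_{3/2}.
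\end{equation}

For a constant $\beta\in(0,1)$ to be chosen, define
\[
f^*=\frac{|\omega|}{\sqrt\eps}f+\frac\beta{i\delta\omega}\,v\cdot\nabla f .
\]
Then $[f^*]_{-1/2}\lesssim\sqrt\eps\,V$ and $[\nabla f^*]_{-3/2}\lesssim V$. The multipliers $|\omega|$ and $\omega^{-1}$ commute with $\sK_0$. Their relative change under the shifts in $\K_1=O(|\omega|^{-3})$ is $O(\sqrt\eps)$. Hence \eqref{waveeq} gives
\[
L_0f^*=\frac{|\omega|}{\sqrt\eps}E+\frac\beta{i\delta\omega}\big(v\cdot\nabla E+2E+r_2-2zf\big)+\nabla\cdot r_3,\qquad[r_3]_{3/2}\lesssim\sqrt\eps\,V .
\]
We pair this with $f^*$. After an integration by parts in $v\cdot\nabla E$, the terms with $E$ contribute $O([E]_{3/2}V)$. The terms with $r_2$ and $r_3$ contribute $O(\sqrt\eps V^2)$. For the main term we use $\re(z/i\omega)=1/\eps$, which gives
\[
\re\Big\langle\frac z{i\omega}f,f^*\Big\rangle\ge\sqrt\eps\,(V_0^2-C\beta V^2).
\]
On the other hand, $\re\langle L_0f^*,f^*\rangle\ge0$ by \eqref{coer}. Therefore
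\[
\frac{2\beta}\delta\sqrt\eps\,(V_0^2-C\beta V^2)\le C\sqrt\eps\,V^2+C[E]_{3/2}V .
\]
We insert \eqref{elliptic}, fix $\beta$ small, and then take $\delta$ small. This yields $V\lesssim\delta\eps^{-1/2}[E]_{3/2}$.
\end{proof}

We turn to Lemma~\ref{lem:wave}. Let $\chi=\chi_0(\jv/\delta|\omega|)$, where $\chi_0$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. We apply Lemma~\ref{lem:mor} to $f=\chi\,\partial^\alpha h$ with $|\alpha|=n-1$. Let
\[
\Omega=\{\jv\le3\delta|\omega|\},\qquad\Omega'=\Omega\cap\D_{\delta/2}.
\]
By \eqref{eqh} and \eqref{Kbound}, $L_0f$ is supported in $\Omega$ and is a sum of terms of four types.
\begin{enumerate}
\item The source $\chi\,\partial^\alpha(S_0'+\nabla\cdot J')$. Its norm $[\cdot]_{3/2}$ is $O(Y+\eps Z)$. Indeed, for $|\omega|\ge1$, Lemma~\ref{lem:kernel}(ii) bounds the terms with $\Ce h$ and $e(h)$ by $\|\cf_{|\omega|\ge1}|\omega|^{-3/2}\jv^4h\|\lesssim\eps Z$.
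\item Terms $O(|\omega|^{-1})\nabla^jh$ with $j\le n-1$. They contribute $O(\eps Z)$ by \eqref{high}.
\item Terms $O(\sqrt\eps|\omega|^{-3})\nabla^jh$ with $j\in\{n,n+1\}$, coming from $[\K_1,\chi]$. They contribute $O(\sqrt\eps N)$.
\item Terms $O(|\omega|^{-2})\nabla^nh$ on $\Omega$, and terms $O(\delta^{-1}|\omega|^{-2})\nabla^nh$ on $\Omega'$ coming from $\nabla\chi$.
\end{enumerate}
To treat the last type, let $\chi_1$ be a cutoff supported in $\W$ with $|\nabla\chi_1|\lesssim1$. An integration by parts and \eqref{high} give
\[
[\chi_1\nabla^nh]_{-1/2}^2\lesssim\eps Z\big(\|\chi_1d\nabla^{n+1}h\|+N_n\big).
\]
We use this twice: with $\chi_1=1$ near $\Omega$, and with $\chi_1=1$ near $\Omega'$ and $\chi_1$ supported in $\D_{\delta/4}$. In the second case we apply Lemma~\ref{lem:diss} with $\kappa=\delta^2$, which compensates the factor $\delta^{-1}$. Since $Z\lesssim N+Y$, we arrive at
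\[
[L_0f]_{3/2}\le C(Y+\sqrt\eps N)+C_\delta\sqrt\eps\,(Y+\|h\|).
\]
As $\chi=1$ on $\D_\delta^c$, Lemma~\ref{lem:mor} gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}

We use the following stability estimate for the Markovian equation. It is proved in the Appendix.

\begin{lemma}\label{lem:markov}
Let $k=n-2$, and let $h$ be admissible with
\[
\partial_th=Q(\bar F,h)+Q(h,\bar F)-e(h)\varphi+S_0+\nabla\cdot J .
\]
Then, uniformly in $T$ and $\eps$,
\[
|h(T)|_k^2+\int_0^T\|h\|_{L^2}^2\ud t\lesssim\int_0^T|\jv^{3/2}(S_0,J)|_k^2\ud t .
\]
\end{lemma}

Integrating against $2Ae^{-2AT}\mathrm dT$ gives the corresponding estimate with the weight $e^{-2At}$. Since $\jv^{3/2}\le1/d$, it suffices to show that the additional sources, which arise when $L$ is replaced by this Markovian operator, are $O(\eps Z+\sqrt\eps N)$ in $\|\cdot\|_{\jv^{3/2},n-2}$.

Replacing $\zeta+i\eps\nu$ by $0$ in \eqref{symbol} and in its analogue for $\Ce$ turns $\La h$ into $Q(\bar F,h)+Q(h,\bar F)$. By Lemma~\ref{lem:kernel}, this changes $\partial^\alpha\K$ by
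\[
O\big((|\zeta|+\sqrt\eps)\jv^{-1}\rho^{-1}\big).
\]
Here we use the bound on $\partial_\zeta$ outside $\W$, and estimate the two kernels separately on $\W$. In the same way, the changes in $\Ce h$ and in $\varphi\Ra e(h)$ carry a factor $(|\zeta|+\sqrt\eps)\jo^{-1}$ and decay rapidly in $v$. They involve only $\|h\|_{L^2_4}$ and local $L^2$ norms of at most $n-1$ derivatives of $h$. The total error is thus bounded by
\[
C\big\|(|\zeta|+\sqrt\eps)h\big\|_{\rho^{-1/2},n-1}\lesssim\eps Z+\sqrt\eps N .
\]
In the last step we used $\rho^{-1/2}\le\rho d$, and $\rho^{-1/2}\lesssim\jv d$ for $|\omega|\le1$. Lemma~\ref{lem:time} concludes the proof. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:landau}}\label{sec:landau}

We use two known results.
\begin{itemize}
\item A nonnegative datum with finite Fisher information and more than six finite moments has a unique global smooth solution with nonincreasing Fisher information. This is the extension in \cite{GGL} of the theorem of Guillen and Silvestre \cite{GS}.
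\item If all moments of the datum are finite, each moment grows at most linearly in time, and the relative entropy with respect to $M$ decays faster than any power of $t$ \cite{CDH}. Hence so does $\|u-M\|_{L^1}$.
\end{itemize}
Our datum has finite Fisher information, because $u_0\geq0$ implies
\[
|\nabla u_0(v)|^2\lesssim u_0(v)\Big(u_0(v)+\sup_{B_1(v)}|\nabla^2u_0|\Big).
\]
By Sobolev's inequality, $u$ is bounded in $L^3$. Thus $a=\sK[u](0,\cdot)$ is bounded, and $a\gtrsim\jv^{-3}I$ by the argument of Lemma~\ref{lem:coer}.

Apply $\partial^\alpha$ with $|\alpha|\le j$ to $\partial_tu=\nabla\cdot(a\nabla u-(\nabla\cdot a)u)$. We have $\|\nabla^ia\|_{L^6}+\|\nabla^{i+1}a\|_{L^2}\lesssim\|u\|_{H^{i-1}}$ for $i\ge1$. Hence every flux term other than $a\nabla\partial^\alpha u$ is bounded in $L^2_{l'}$ by $C\|u\|_{H^{(j-1)_+}}\|u\|_{H^{j+3/4}_{l'}}$. We interpolate the last factor between $H^{j+1}_{l-3/2}$ and a high moment. By induction on $j$, the weighted energy estimate gives
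\[
\frac{\mathrm d}{\mathrm dt}\|u\|_{H^j_l}^2+c\|u\|_{H^{j+1}_{l-3/2}}^2\le C\langle t\rangle^{C}
\]
for every $l$. This holds from $t=0$ if $j\le n+4$. For larger $j$ it holds from any $t_0>0$, since the dissipation at the previous order supplies a suitable initial time. So all these norms grow at most polynomially. Interpolation with the decay in $L^1$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:markov}}

Let $\Xi=|\jv^{3/2}(S_0,J)|_k^2$ and $\lambda=\jv^{2k}$, and pair the equation with $\lambda h$. The matrix $\sK[\bar F](0,\cdot)$ is bounded below by $c\jv^{-3}I$. By Lemma~\ref{lem:kernel}, it has the asymptotics that led to \eqref{friction}, now with $k$ in place of $n$. The terms
\[
Q(h,\bar F)=\sK[h](0,\cdot):\nabla^2\bar F+8\pi\Lambda h\bar F\qquad\text{and}\qquad e(h)\varphi
\]
contribute $O(\|h\|_{L^2_4}^2)$. Since $k-\frac32>4$, there are $C_1$ and a ball $B$ such that
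\begin{equation}\label{mark1}
\frac{\mathrm d}{\mathrm dt}\|h\|_{L^2_k}^2+c\|h\|_{H^1_{k-3/2}}^2\le C_1\|\cf_Bh\|_{L^2_k}^2+C\|(S_0,J)\|_{L^2_{k+3/2}}^2 .
\end{equation}
This inequality does not use the neutrality of $h$. We claim that
\begin{equation}\label{mark2}
\int_0^T\|h\|_{H^1_{k-3/2}}^2\ud t\lesssim\int_0^T\|(S_0,J)\|_{L^2_{k+3/2}}^2\ud t .
\end{equation}

First assume $\bar F=M$, and let $L_M=Q(M,\cdot)+Q(\cdot,M)$. Following the splitting method of \cite{GMM,CM}, write $h=h_1+h_2$, where $h_1,h_2$ have zero initial data and
\begin{align*}
\partial_th_1&=L_Mh_1-e(h_1)\varphi-C_1\cf_Bh_1+S_0+\nabla\cdot J,\\
\partial_th_2&=L_Mh_2-e(h_2)\varphi+C_1\cf_Bh_1 .
\end{align*}
These linear parabolic equations are solved in $L^2_k$ and $L^2(M^{-1}\mathrm dv)$ respectively. By \eqref{mark1}, $h_1$ satisfies \eqref{mark2}.

In $L^2(M^{-1}\mathrm dv)$, the operator $L_M$ is symmetric, with kernel spanned by $M$, $v_iM$ and $\varphi$. If $\Pi$ denotes the orthogonal projection onto the kernel, then by \cite{Guo}
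\[
-\int g\,L_Mg\,M^{-1}\ge c\int\jv^{-1}|g-\Pi g|^2M^{-1}.
\]
The damping term supplies $e(h_2)^2/6$. The mass and momentum of $h_2$ are the negatives of those of $h_1$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int h_2^2M^{-1}+c\int\jv^{-1}h_2^2M^{-1}\lesssim\|h_1\|_{L^2_3}^2 .
\]
This controls the time integral of $\|\cf_Bh\|^2_{L^2_k}$, and \eqref{mark1} gives \eqref{mark2}.

For general $\bar F$, we regard $Q(\bar F-M,h)+Q(h,\bar F-M)$ as a source. By Lemma~\ref{lem:kernel}, its flux is bounded in $L^2_{k+3/2}$ by $\kappa(t)\|h\|_{H^1_{k-3/2}}$, where $\kappa(t)\to0$ as $t\to\infty$, uniformly in $\eps$. It can thus be absorbed for $t\ge T_0$, with $T_0$ fixed. On $[0,T_0]$ we use \eqref{mark1} and Gr\"onwall's lemma. This proves \eqref{mark2}, and \eqref{mark1} then bounds $\|h(T)\|_{L^2_k}$.

Finally, let $1\le j\le k$. The matrix $\sK[\bar F](0,\cdot)$ is $O(\jv^{-1})$ and its derivatives are $O(\jv^{-2})$. Therefore
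\[
\frac{\mathrm d}{\mathrm dt}\|\jv^{k-j}\nabla^jh\|_{L^2}^2+c\|\jv^{k-j-3/2}\nabla^{j+1}h\|_{L^2}^2\lesssim\sum_{i\le j}\|\jv^{k-j-1/2}\nabla^ih\|_{L^2}^2+\|h\|_{L^2_4}^2+\Xi .
\]
The terms with $h$ on the right are controlled by the dissipation at lower orders. Induction on $j$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:exist}}

Fix $\eps$, and let first $S\in C_c^\infty((0,\infty);\mathcal S(\R^3))$ be neutral. By Lemma~\ref{lem:landau}, $F-M$ belongs to $H^1(\R;H^j_l)$ for all $j,l$. So \eqref{Kbound} holds for every $\alpha$, with constants that depend on $\eps$ if $|\alpha|>n+1$. Moreover,
\begin{equation}\label{volterra}
Lh=\partial_th-\int_0^\infty B(t,\tau)h(t-\eps\tau)\ud\tau,
\end{equation}
where each $\partial_t^jB(t,\tau):\Sigma^{k+4}\to\Sigma^k$ is bounded uniformly in $t$ and $\tau$. In this subsection constants may depend on $\eps$.

\textbf{Step 1: A smooth solution.} Let $h$ be a smooth causal solution, $h_T=\cf_{t<T}h$, $k\ge4$ and $0<A\le1/\eps$. Put
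\[
E=\|h_T\|_{1,k}^2+\|\nabla h_T\|_{1/\rho,k}^2\gtrsim\|h_T\|_{1/\rho,k+1}^2 .
\]
For $|D|\le k$, apply $D$ to the equation, multiply by $e^{-2At}Dh$ and integrate up to time $T$. By causality we may replace $h$ by $h_T$ in the memory terms. By \eqref{coer}, the principal part controls a positive multiple of $E$.

The commutators with $\K$ and the terms with $\Pe$ have the form $O(\rho^{-2})D'h_T$ with $|D'|\le k+1$, or $O(\rho^{-1})D'h_T$ with $|D'|\le k$. They contribute at most
\[
CE^{1/2}\|h_T\|_{1/\rho,k}\le\kappa E+C_\kappa\|h_T\|^2,
\]
by \eqref{interp}. Lemma~\ref{lem:kernel}(ii), in the version without neutrality, gives $\|\Ce h_T\|_{\rho,k}\le\kappa E^{1/2}+C_\kappa\|h_T\|_{1,4}$. The term with $e(h)$ is bounded by $C\|h_T\|_{1,4}E^{1/2}$. Hence
\begin{equation}\label{soft}
e^{-2AT}|h(T)|_k^2+A\int_0^Te^{-2At}|h|_k^2\ud t\le C_{k,A}\int_0^Te^{-2At}\big(|h|_4^2+|S|_k^2\big)\ud t .
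\end{equation}
For $k=4$ and $A=1/(2\eps)$, the constant is independent of $\eps$.

The operator $\sum_{|D|\le k}D^*D$ is a function of the harmonic oscillator $|v|^2-\Delta$, so it commutes with its spectral projections. Therefore \eqref{soft} also holds for the Galerkin approximations in Hermite functions, which solve finite systems of Volterra equations. Passing to the limit gives a causal solution $h\in C^\infty(\R;\mathcal S(\R^3))$ that satisfies \eqref{soft}. It is neutral because $S$ is.

Let
\[
A^*=\inf\{A>0:e^{-At}h\in L^2(\R;\Sigma^4)\}.
\]
For small $\eps$, the case $k=4$ of \eqref{soft} shows $A^*\le1/(2\eps)$. By \eqref{soft} and \eqref{volterra}, $h$ is admissible for all $A\in(A^*,1/\eps]$.

\textbf{Step 2: $A^*=0$.} We argue in the spirit of Datko's theorem \cite{Da}. Suppose $A^*>0$. For $0<\mu\le\min(1,A^*/2)$ and $T>0$, put
\[
\chi(t)=\frac{e^{\mu t}}{1+e^{\mu(t-T)}},\qquad A=A^*+\frac\mu2,\qquad\varrho(t)=e^{-At}\chi(t).
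\]
Below, $C$ is independent of $\mu$ and $T$. The function $\varrho^2e^{A^*t}$ decreases to zero. We integrate \eqref{soft}, with exponent $A^*/2$, in its upper time limit against $-\mathrm d(\varrho^2e^{A^*t})$. Using also \eqref{volterra}, we get for all $j,k$
\[
\|\varrho\,\partial_t^jh\|_{L^2\Sigma^k}\le C\big(1+\|\varrho h\|_{L^2\Sigma^4}\big).
\]
For $j\le2$ we have
\begin{gather*}
|\partial_t^{j+1}\chi|\le C\mu\chi,\qquad|\partial_t^j(\chi(t)-\chi(t-\eps\tau))|\le C\mu\langle\tau\rangle\chi(t),\\
\varrho(t)\le e^{-A^*\eps\tau/2}\varrho(t-\eps\tau).
\end{gather*}
The norm of $Y$ is controlled by two time derivatives in $L^2(e^{-2At}\mathrm dt;\Sigma^{n+2})$. Thus \eqref{volterra} gives
\[
\|L(\chi h)\|_Y\le C+C\mu\|\varrho h\|_{L^2\Sigma^4}.
\]
The function $\chi h$ is admissible, so Theorem~\ref{thm:apriori} yields
\[
\|\varrho h\|_{L^2\Sigma^4}\le C+C\mu\|\varrho h\|_{L^2\Sigma^4}.
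\]
Fix $\mu$ small and let $T\to\infty$. Then $e^{-(A^*-\mu/2)t}h\in L^2\Sigma^4$, a contradiction.

\textbf{Step 3: Conclusion.} We let $A\downarrow0$ in \eqref{apriori}. Since $e^{-At}S\to S$ in the Schwartz class, weak lower semicontinuity gives \eqref{apriori} with $A=0$. The sources considered so far are dense among the causal, neutral elements of $Y$. To see this, shift forward in time, cut off, mollify, and remove mass and momentum by subtracting multiples of $M$ and $v_iM$. The map $S\mapsto h$ therefore extends by continuity. \qed

\subsection{Proof of Lemma~\ref{lem:bil}}

Let first $f,g$ depend on $v$ only, with $f$ neutral. Put
\[
\mathsf J(f,g)=\sK[f]\nabla g-(\nabla\cdot\sK[f])g,\qquad\mathcal N_\omega(g)=\sum_{|D|\le n}\|d\,D(g,\nabla g)\|_{L^2}.
\]
For $|D|\le n$, the function $D\mathsf J$ is a sum of terms $v^\beta\,\partial^\alpha\sK[f]\,\partial^\gamma g$ with $|\beta|\le n$ and $|\alpha|+|\beta|+|\gamma|\le n+1$. Lemma~\ref{lem:kernel}(ii) gives
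\[
|\partial^\alpha\sK[f]|\lesssim d^2\big(|f|_4+\jv^3\|\partial^\alpha f\|_{L^2(B_1(v))}\big).
\]
If $|\alpha|\le n-4$, the bracket is $O(\jv^{(|\alpha|-1)_+}|f|_{n-4})$, because $n\ge8$. Otherwise $|\beta|+|\gamma|\le4$, and we use
\[
d\,\jv^{|\beta|+|\gamma|}\|\partial^\alpha f\|_{L^2(B_1(v))}\lesssim\mathcal N_\omega(f),\qquad\|\jv^{3-|\gamma|}\partial^\gamma g\|_{L^2}\lesssim|g|_4 .
\]
Consequently,
\[
\sum_{|D|\le n}\|d^{-1}D\mathsf J(f,g)\|_{L^2}\lesssim|f|_{n-4}\,\mathcal N_\omega(g)+\mathcal N_\omega(f)\,|g|_{n-4}.
\]

For time-dependent functions, one of which is causal, the flux of $\Q(f,g)$ has the transform $\int\mathsf J(\tilde f(\eta),\tilde g(\theta-\eta))\ud\eta/2\pi$. Since $\mathcal N_\omega\lesssim\langle\omega-\omega'\rangle^p\mathcal N_{\omega'}$, Young's inequality in $\theta$ gives \eqref{bil1}. For \eqref{bil2} we use $\mathcal N_\omega(\mu)\lesssim\jo^{-p}|\mu|_{n+1}$ and $\jo^{-p}|g|_{n-4}\lesssim\mathcal N_\omega(g)$.

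Replacing $\zeta+i\eps\nu$ by $\zeta$ in \eqref{symbol} and in its analogue for $\Ce$ turns $\La h$ into $\Q(\bar F,h)+\Q(h,\bar F)$. This changes $\partial^\alpha\sK_0$ by $O(\eps d^2)$, by \eqref{Kbound}. In all other terms the argument of $\sK$ is neutral, so Lemma~\ref{lem:kernel}(ii) with $j=1$ applies. It changes $\partial^\alpha\K_1$ by $O(\sqrt\eps d^2)$, and $\Ce h$ by $O(\sqrt\eps N(h))$ in $\|\cdot\|_{1/d,n}$. This proves \eqref{bil3}. \qed

\subsection{Proof of Lemma~\ref{lem:approx}}

In this proof, $H^j_*$ stands for $H^j_l$ with arbitrary $l$, which may increase from the left-hand side of an inequality to the right. Time norms are taken on $\R_+$. For $i\le1$ and $j\ge3$,
\begin{equation}\label{Jtau}
\|\partial_\tau^iJ_\tau(f,g)\|_{H^j_*}\lesssim\langle\tau\rangle^{-3}\|f\|_{H^{j+1}_*}\|g\|_{H^{j+1}_*}.
\end{equation}
This follows from $\|\partial_\tau^iG_\tau\|_{L^1}\lesssim\tau^{-3}$ for $\tau\ge1$, and from $|\partial_\tau^iG_\tau|\lesssim|w|^i$ for $\tau\le1$.

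Let $\chi\in C_c^\infty([0,\infty))$ equal one near zero, and let $\mu_\eps=M_\eps-M$, which is neutral and $O(\eps)$ in every Schwartz seminorm. Define
\begin{gather*}
U_0=u+(1-\chi)\mu_\eps,\qquad R_0=\Q(U_0,U_0)-\partial_tU_0,\\
b(t)=\int_0^t\chi(t-s)R_0(s)\ud s,\qquad U=U_0+b .
\end{gather*}

\textbf{Step 1: The corrector.} With $B_\tau(t)=\nabla\cdot J_\tau(U_0(t),U_0(t))$, we split $R_0=R_1+R_2$, where
\[
R_1=\int_0^{t/\eps}\big[B_\tau(t-\eps\tau)-B_\tau(t)\big]\ud\tau+Q(U_0,U_0)-\partial_tU_0,\qquad R_2=-\int_{t/\eps}^\infty B_\tau(t)\ud\tau .
\]
Lemma~\ref{lem:landau} gives $\partial_tU_0\in L^2H^{n+3}_*$. Using \eqref{Jtau} and $Q(M_\eps,M_\eps)=Q(M,M)=0$, we obtain
\[
\|R_1\|_{L^2H^{n+1}_*}\lesssim\eps,\qquad\|R_2(t)\|_{H^{n+1}_*}\lesssim\langle t/\eps\rangle^{-2}.
\]
Since $\partial_tb=R_0+\chi'*R_0$, Young's inequality in time gives
\begin{equation}\label{b}
\|b\|_{(L^2\cap L^\infty)H^{n+1}_*}\lesssim\eps,\qquad\|\partial_tb\|_{L^2H^{n+1}_*}\lesssim\sqrt\eps .
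\end{equation}
In particular $b(t)\to0$, and $U$ has the claimed initial value, limit and distance to $u$.

\textbf{Step 2: The residuals.} We have
\[
R=-\chi'*R_0+\Q(U_0,b)+\Q(b,U).
\]
The first term is smooth in time, and it is $O(\eps)$ in $Y$ by the bounds on $R_1$ and $R_2$. For the other two terms, it suffices to bound $(\eps\partial_t)^j$ of the flux in $L^2H^n_*$ for $j\le2$. One derivative can be moved onto the kernel, by
\[
\eps\partial_t\int_0^\infty J_\tau(f,g)(t-\eps\tau)\ud\tau=J_0(f,g)(t)+\int_0^\infty(\partial_\tau J_\tau)(f,g)(t-\eps\tau)\ud\tau .
\]
The second derivative falls on $f$ and $g$, with no boundary term because $b(0)=0$. Hence \eqref{Jtau} and \eqref{b} give $\|R\|_Y\lesssim\eps$.

By \eqref{temp2} and $e(u)=0$,
\[
\Ha(U)=e(b)-\chi e(M_\eps)-\eps\Big(\E(U,U)-\int_0^\infty I_\tau(M_\eps,M_\eps)\ud\tau\Big).
\]
Since $U-M_\eps$ is bounded in $L^2\Sigma^4$, this is $O(\eps)$ in $L^2(\R_+)$.

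\textbf{Step 3: The function $W$.} For $t\ge0$ we have $W=u-\bar F-\chi\mu_\eps+b$. The bound on $\partial_tu$ gives $\|W\|_{L^2\Sigma^{n+1}}\lesssim\sqrt\eps$. We claim that in $L^2\Sigma^{n-4}$,
\begin{equation}\label{Wbound}
\|W\|\lesssim\eps^{3/4},\qquad\|\partial_tW\|\lesssim\eps^{1/4},\qquad\|\partial_t^3W\|\lesssim\eps^{-2}.
\end{equation}
The second derivative $\partial_t^2F$ is a bounded measure with values in $\Sigma^{n-4}$. Hence the Fourier transform of $F-M$ is $O(\langle\eta\rangle^{-2})$, and that of $F-\bar F$ is $O(\min(1,\eps\eta^2)\langle\eta\rangle^{-2})$. Moreover, $u-F=O(\eps)$ in $H^1(\R_+;\Sigma^{n-4})$. With \eqref{b}, this gives the first two bounds.

For the third, note that $\partial_t^3u=O(1)$ and $\partial_t^3\bar F=O(\eps^{-1})$. Also $\partial_t^3b=\partial_t^2R_0+\chi'''*R_0$, where
\[
\eps^2\partial_t^2R_0=(\partial_\tau B_\tau+\eps\partial_tB_\tau)(0)\big|_{\tau=t/\eps}+\eps^2\int_0^{t/\eps}(\partial_t^2B_\tau)(t-\eps\tau)\ud\tau-\eps^2\partial_t^3U_0 .
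\]
This is $O(1)$ by \eqref{Jtau}, which proves \eqref{Wbound}.

We extend $W$ to $t<0$ by a higher-order reflection, which preserves these bounds and neutrality. Then $N(W)\lesssim\sqrt\eps$. Since $p\le\frac32$, the Cauchy--Schwarz inequality gives, with norms in $L^2\Sigma^{n-4}$,
\[
\|W\|_\Aa\lesssim\|W\|^{1/2}\|\partial_tW\|^{1/2}+\eps^{3/2}\|\partial_tW\|^{1/2}\|\partial_t^3W\|^{1/2}\lesssim\sqrt\eps .
\]
This completes the proof. \qed

\subsection{Uniqueness}\label{sec:unique}

Let $u'$ be another solution in the class of Theorem~\ref{thm1}. Then $g=u'-u_\eps$ solves
\[
\partial_tg=\Q(u_\eps,g)+\Q(g,u'),\qquad g(0)=0 .
\]
Take $A=1/\eps$, multiply by $e^{-2At}\jv^4g$ and integrate up to time $T$. Put $g_T=\cf_{t<T}g$.

Recall that $u_\eps=\bar F+\mu_\eps+W+h$, with $\|W+h\|_\Aa\lesssim\sqrt\eps$. By Lemma~\ref{lem:kernel}(ii) and the proof of \eqref{bil3}, we can write $\Q(u_\eps,g_T)=\nabla\cdot(\K\nabla g_T-\Pe g_T+J)$ with
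\[
\|\rho\jv^2J\|\lesssim\sqrt\eps\,\|\rho^{-1}\jv^2(g_T,\nabla g_T)\| .
\]
Since $\eps A=1$, estimate \eqref{coer} provides the term $c\|\rho^{-1}\jv^2\nabla g_T\|^2$. Up to $C\|\jv^2g_T\|^2$, this term absorbs the contributions of $J$, of $\Pe$ and of the derivative of the weight.

For the remaining term we use
\[
\nabla\cdot J_\tau(g,u')=(G_\tau*g):\nabla^2u'-\big((\nabla\cdot\nabla\cdot G_\tau)*g\big)u'
\]
and $\|\nabla^2G_\tau\|_{L^2}\lesssim\tau^{1/2}$. They give $\|\nabla\cdot J_\tau(g,u')\|_{L^2_2}\lesssim\langle\tau\rangle\|g\|_{L^2_2}|u'|_4$, and the exponential weight supplies a factor $e^{-\tau}$. On bounded time intervals we conclude that
\[
e^{-2AT}\|g(T)\|_{L^2_2}^2\le C\int_0^Te^{-2At}\|g\|_{L^2_2}^2\ud t .
\]
Gr\"onwall's lemma gives $g=0$. \qed

\end{document}
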